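\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Var}{Var}

\title{Small Influential Coalitions in $[0,1]^n$\\ by Telescoping and Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every monotone Boolean function on $[0,1]^n$ has a coalition of
$O(n/(\varepsilon\log n))$ coordinates that forces one of the two outputs
with probability at least $1-\varepsilon$. We give a short proof from first
principles. It uses no junta theorem, Fourier analysis, hypercontractivity,
discretization or change of measure. A separate final section improves the
factor $1/\varepsilon$ to $\log(1/\varepsilon)$.
\end{abstract}

\section{Introduction}

Monotone means coordinatewise nondecreasing, $X$ is a uniform point of the
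cube, and logarithms are natural. We write $(b_B,X_{-B})$ for $X$ with every
coordinate in $B$ replaced by $b$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0<\varepsilon<1/2$. For every monotone
$f:[0,1]^n\to\{0,1\}$ there are $B\subseteq[n]$ and $b\in\{0,1\}$ with
\[
 |B|\le\frac{33\,n}{\varepsilon\log n},
 \qquad \Prob[f(b_B,X_{-B})=b]\ge1-\varepsilon .
\]
\end{theorem}

\paragraph{Previous results.}
For fixed $\varepsilon$, Kahn, Kalai and Linial~\cite{KKL} proved the bound
$O(n/\log n)$ on the uniform discrete cube. Filmus, Hambardzumyan, Hatami,
Hatami and Zuckerman~\cite{FHHHZ} proved $O(n\log\log n/\log n)$ for all
product measures on $\{0,1\}^n$. Friedgut~\cite{F04} conjectured that $o(n)$
coordinates suffice on $[0,1]^n$. Chattopadhyay and Gurumukhani~\cite{CG}
proved the conjecture, with the bound $O(n/\sqrt{\log n})$, using Hatami's
pseudo-junta theorem.

Theorem~\ref{thm:main}, with an unspecified constant, is the main theorem of
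Friedgut's note~\cite{F26}, which credits the argument to ChatGPT working
from his suggestions. That note has the best bound and the simplest proof
that we know of. The proof has two halves.
\begin{enumerate}
\item[(a)] \emph{Reaching small total influence.} One adds atoms at $0$ and
$1$ to the uniform measure and differentiates along a family of such
measures. A change of variables transfers the function to the uniform cube.
At the end the atoms are simulated by a random coalition, whose size and
error are controlled together.
\item[(b)] \emph{Using small total influence.} One discretizes the cube,
encodes the coordinates in binary, bounds the approximation error and the
influences of the bits, and quotes the junta theorem~\cite{F98}. The proof
of that theorem in~\cite{F98} uses Fourier analysis and hypercontractivity.
\end{enumerate}

\paragraph{What is new.}
We keep this division and replace both halves.
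\begin{enumerate}
\item[(a)] No auxiliary measure is needed. One telescoping sum shows that
\emph{fixing fewer than $m$ coordinates brings the total influence down to
$n/m$} (Lemma~\ref{lem:tel}). The fixed coordinates simply join the
coalition. This replaces all of (a), so it shortens the proof even for a
reader who takes the junta theorem for granted.
\item[(b)] All of (b), including the junta theorem, is replaced by one
inequality between an entropy and the total influence
(Lemma~\ref{lem:ent}). We prove it directly on $[0,1]^n$ by cutting the cube
in half.
\end{enumerate}
Section~\ref{sec:proof} is the complete proof of Theorem~\ref{thm:main}.
Beyond calculus it uses only the orthogonality of martingale differences.
Section~\ref{sec:log}, which is not needed for that proof, gives the stronger
bound $O(n\log(1/\varepsilon)/\log n)$. To our knowledge this bound is new.

\paragraph{Sources of the ideas.}
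Lemma~\ref{lem:tel} is a hybrid argument, a finite counterpart of the
differentiation in~\cite{F26}. Entropy of martingale differences was used to
study influences on the discrete cube by Falik and Samorodnitsky~\cite{FS}
and by Rossignol~\cite{R}. Lemma~\ref{lem:ent} is a continuous relative of
their inequalities that keeps track only of the variances of the
differences. Induction on the dimension and ordering the variables by
influence both appear in~\cite{FS}. Inequality~\eqref{eq:mid} below is a weak
form of Gross's two-point inequality~\cite{G}. That a monotone fibre changes
value in only one half of an interval is also the fact behind the
discretizations in~\cite{BKKKL,F04}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $f^{i\to u}$ denote $f$ with its $i$th variable fixed to $u$. The
\emph{influences} and the \emph{total influence} of a monotone $f$ are
\[
 I_i(f)=\E f^{i\to1}-\E f^{i\to0},\qquad I(f)=\sum_i I_i(f).
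\]
Monotone functions are Lebesgue measurable, and their restrictions and
partial averages are monotone, so all the integrals below exist.

\subsection{Telescoping}

\begin{lemma}\label{lem:tel}
Let $f:[0,1]^n\to\{0,1\}$ be monotone and let $1\le m\le n$. One can fix
$m-1$ variables of $f$ so that the resulting function $g$ has $I(g)\le n/m$.
\end{lemma}

\begin{proof}
Choose a uniformly random sequence $i_1,\dots,i_m$ of distinct coordinates.
Obtain $g_k$ from $f$ by fixing $i_1,\dots,i_{k-1}$ to $1$ and
$i_{k+1},\dots,i_m$ to $0$. Since $g_k^{i_k\to1}=g_{k+1}^{i_{k+1}\to0}$, the
sum $\sum_{k=1}^m I_{i_k}(g_k)$ telescopes and is at most $1$. So for some
$k$ the mean of $I_{i_k}(g_k)$ is at most $1/m$. The indices other than
$i_k$ determine $g_k$, and given them, $i_k$ is uniform among the $n-m+1$
free variables of $g_k$. Hence the mean of $I(g_k)$ is at most
$(n-m+1)/m\le n/m$.
\end{proof}

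\subsection{Bisection}

For a square-integrable function $f$ on $[0,1]^n$ put
\[
 d_if=\E[f\mid X_1,\dots,X_i]-\E[f\mid X_1,\dots,X_{i-1}],
 \qquad v_i(f)=\|d_if\|_2^2 .
\]
The $d_if$ are orthogonal, so $\sum_iv_i(f)=\Var f$. For Boolean $f$ and
$g$, the triangle inequality therefore gives
\begin{equation}\label{eq:lip}
 \sum_i\Bigl(\sqrt{v_i(f)}-\sqrt{v_i(g)}\Bigr)^2
 \le\sum_iv_i(f-g)\le\Prob[f\ne g].
\end{equation}
For monotone $f$, take $g=f^{i\to1}$. Then $v_i(g)=0$, so
\begin{equation}\label{eq:vi}
 v_i(f)\le\E f^{i\to1}-\E f\le I_i(f).
\end{equation}

Let $\psi(t)=t\log(1/t)$, with $\psi(0)=0$. For $s,t\ge0$ we have
\begin{align}
 \psi(s+t)&\le\psi(s)+\psi(t)\le\psi(s)+\sqrt t,\label{eq:sub}\\
 \psi\Bigl(\frac{s+t}2\Bigr)-\frac{\psi(s)+\psi(t)}2
 &\le\bigl(\sqrt s-\sqrt t\bigr)^2.\label{eq:mid}
\end{align}
Here \eqref{eq:sub} holds because $\log$ is increasing and
$\log y\le\sqrt y$. For \eqref{eq:mid} we may assume $s+t>0$. By
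$\log y\le y-1$, its left side is
\[
 \frac s2\log\frac{2s}{s+t}+\frac t2\log\frac{2t}{s+t}
 \le\frac{(s-t)^2}{2(s+t)}\le\bigl(\sqrt s-\sqrt t\bigr)^2 .
\]

\begin{lemma}\label{lem:ent}
Put $H(f)=\sum_i\psi(v_i(f))$. Every monotone $f:[0,1]^n\to\{0,1\}$ satisfies
\[
 H(f)\le4I(f).
\]
\end{lemma}

\begin{proof}
Let $\Phi=H-4I$. We show $\Phi\le0$ by induction on $n$, the case $n=0$
being trivial.

\emph{One cut.} The two \emph{halves} of $f$ are the monotone functions
\[
 f_j(x)=f\Bigl(\frac{j+x_1}2,x_2,\dots,x_n\Bigr),\qquad j=0,1,
\]
on $[0,1]^n$. Since $f^{1\to0}\le f_0\le f_1\le f^{1\to1}$,
\[
 \delta:=\E f_1-\E f_0=\Prob[f_0\ne f_1]\le I_1(f).
\]
Let a bar denote the average over the two halves, as in
$\bar v_i=\frac12(v_i(f_0)+v_i(f_1))$. For $i\ge2$, splitting the integral
over $x_1$ at $1/2$ gives $I_i(f)=\bar I_i$ and $v_i(f)=\bar v_i$. For
$i=1$,
\[
 I_1(f)=2\bar I_1,\qquad v_1(f)=\bar v_1+\delta^2/4 .
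\]
The first identity holds because $f_0^{1\to1}=f_1^{1\to0}$. The second is
the law of total variance for $\E[f\mid X_1]$, conditioned on the half of
$[0,1]$ containing $X_1$. Thus $I(f)=\bar I+\frac12I_1(f)$. Applying
\eqref{eq:sub}, and then \eqref{eq:mid} together with \eqref{eq:lip}, we get
\[
 H(f)\le\sum_i\psi(\bar v_i)+\frac\delta2
 \le\bar H+\delta+\frac\delta2\le\bar H+\frac32I_1(f).
\]
Hence $\bar\Phi\ge\Phi(f)+\frac12I_1(f)$.

\emph{Repeated cuts.} Let $g_0=f$, and let $g_{k+1}$ be a half of $g_k$ with
the larger value of $\Phi$. Then
$\Phi(g_{k+1})\ge\Phi(g_k)+\frac12I_1(g_k)$. Since $\Phi\le H\le n$, it
follows that $I_1(g_k)\to0$.

The average of $I(g_k^{1\to u})$ over $u\in[0,1]$ is $I(g_k)-I_1(g_k)$, so
some section $h_k=g_k^{1\to u_k}$ has $I(h_k)\le I(g_k)$. It is a function
of $x_2,\dots,x_n$, so $\Phi(h_k)\le0$ by induction. Moreover
$\Prob[g_k\ne h_k]\le I_1(g_k)\to0$. By \eqref{eq:lip} and the uniform
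continuity of $\psi$ on $[0,1]$, we get $H(g_k)-H(h_k)\to0$. Therefore, as
$k\to\infty$,
\[
 \Phi(f)\le\Phi(g_k)\le\Phi(h_k)+o(1)\le o(1).\qedhere
\]
\end{proof}

\subsection{The coalition}

It suffices to fix the coordinates of $B$ to \emph{any} values that give
some output $b$ probability at least $1-\varepsilon$. By monotonicity,
changing all those values to $b$ cannot decrease this probability. In
particular, $B=[n]$ always works.

Let $m=\lceil16n/(\varepsilon\log n)\rceil$. We fix at most
$2m-1\le33n/(\varepsilon\log n)$ coordinates, so we may assume $2m-1<n$.
Note that $m\ge n^{3/4}$, because $\log n\le4n^{1/4}$.

First fix $m-1$ coordinates as in Lemma~\ref{lem:tel}, obtaining $g$ with
$I(g)\le n/m$. Number the variables of $g$ in order of decreasing influence.
For $i>m$, \eqref{eq:vi} gives
\[
 v_i(g)\le I_i(g)\le n/m^2\le n^{-1/2},
\]
and so $\psi(v_i(g))\ge\frac12v_i(g)\log n$. The other terms of $H(g)$ are
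nonnegative. Put $p=\E[g\mid X_1,\dots,X_m]$. By orthogonality and
Lemma~\ref{lem:ent},
\[
 \E[p(1-p)]=\|g-p\|_2^2=\sum_{i>m}v_i(g)
 \le\frac{2H(g)}{\log n}\le\frac{8n}{m\log n}\le\frac\varepsilon2 .
\]
So we can fix the first $m$ variables of $g$ to values at which
$\min(p,1-p)\le2p(1-p)\le\varepsilon$. We have fixed $2m-1$ coordinates of
$f$, and one output now has probability at least $1-\varepsilon$. This
proves Theorem~\ref{thm:main}.\qed

\section{A complement: logarithmic dependence on the error}\label{sec:log}

Combined with the perturbed measures of~\cite{F26}, Lemma~\ref{lem:ent} also
gives a stronger bound.

\begin{theorem}\label{thm:log}
Theorem~\ref{thm:main} holds with $|B|\le80\,n\log(1/\varepsilon)/\log n$.
\end{theorem}

\begin{proof}
Let $L=2\log(2/\varepsilon)\le4\log(1/\varepsilon)$ and $\rho=9L/\log n$. If
$\rho\ge1$, take $B=[n]$. Otherwise, for $0\le t\le\rho$ and
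$S\subseteq[n]$, define
\[
 T_t(u)=\min\Bigl\{1,\max\Bigl\{0,\frac{u-\rho+t}{1-\rho}\Bigr\}\Bigr\},
 \qquad h_{S,t}(x)=f\bigl(1_S,(T_t(x_i))_{i\notin S}\bigr).
\]
The map $T_t$ is nondecreasing and fixes $0$ and $1$. So $h_{S,t}$ is
monotone and $h_{S,t}^{i\to1}=h_{S\cup\{i\},t}$. The variable $T_t(X_i)$ is
$0$ with probability $\rho-t$, is $1$ with probability $t$, and is otherwise
uniform. Hence $\E h_{S,t}$ is a polynomial in $t$, and by the product rule
its derivative is $I(h_{S,t})$.

Suppose that $\varepsilon/2<\E h_{S,t}<1-\varepsilon/2$ for all pairs
$(S,t)$ with $|S|\le L\sqrt n+1$ and $0\le t\le\rho$. Let
$\ell(p)=\log\frac p{1-p}$, so that $|\ell(\E h_{S,t})|<L/2$ for these
pairs. Among them choose one maximizing
\[
 \ell(\E h_{S,t})-\frac{Lt}\rho-\frac{|S|}{\sqrt n},
\]
and write $h=h_{S,t}$. Comparison with $(\emptyset,0)$ shows that $t<\rho$
and $|S|<L\sqrt n$. So we are allowed to increase $t$ slightly, or to add an
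element to $S$. Since $\ell'(p)=1/(p(1-p))\ge1$, maximality gives
\[
 I(h)\le\frac L\rho\Var h,\qquad
 \E h^{i\to1}-\E h\le n^{-1/2}\quad\text{for all }i .
\]
By \eqref{eq:vi}, every $v_i(h)$ is at most $n^{-1/2}$. Lemma~\ref{lem:ent}
now yields
\[
 \frac{\log n}2\Var h\le H(h)\le4I(h)\le\frac{4\log n}9\Var h,
\]
which is impossible because $\Var h>0$.

So there are $S,t,b$ with $|S|\le L\sqrt n+1$ and
$\Prob[h_{S,t}\ne b]\le\varepsilon/2$. We finish as in~\cite{F26}. Let $R$
be the random set of those $i\notin S$ with $T_t(X_i)\in\{0,1\}$. By
Markov's inequality, $|R|\le2\rho n$ with probability at least $1/2$. Hence
there is an outcome of $R$ and $(T_t(X_i))_{i\in R}$, with $|R|\le2\rho n$,
given which $h_{S,t}\ne b$ has probability at most $\varepsilon$. Under this
conditioning the variables $T_t(X_i)$, $i\notin S\cup R$, are independent
and uniform. By monotonicity $B=S\cup R$ forces $b$ with probability at
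least $1-\varepsilon$, and
\[
 |B|\le L\sqrt n+1+\frac{18Ln}{\log n}\le\frac{20Ln}{\log n}
 \le\frac{80\,n\log(1/\varepsilon)}{\log n}.\qedhere
\]
\end{proof}

\end{document}
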